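\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\mathsf{P}}

\begin{document}

\title{On the norm of sums of measurement projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $k$ projective measurements with $n$ outcomes in any finite dimension, one can select a projection from each so that the norm of their sum is at least the largest zero of a scaled Laguerre polynomial. This paper proves this bound, which answers a question of Designolle and Farkas, shows that it is asymptotically sharp and characterizes the case of equality.
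\end{abstract}

\section{Introduction}\label{s1}

Uncertainty relations express the fact that a quantum state cannot make the results of several measurements predictable at the same time. They are a basic tool of quantum cryptography; see the surveys \cite{WW,CBTW}. One way to measure this uncertainty is by a game. A referee has $k$ projective measurements, each with $n$ outcomes. A player prepares a state, the referee announces a uniformly chosen measurement and performs it, and the player tries to guess the result. If the measurements commute, then the player can always win. If they are given by two mutually unbiased bases of $\mathbb{C}^2$, then the best probability of success is $(2+\sqrt2)/4$. In general, this probability is $1/k$ times the largest norm of a sum of $k$ projections, one from each measurement. How small can the referee make it if the dimension is not restricted?

We prove that it is never less than $\lambda_{k,n}/k$, where $\lambda_{k,n}$ is the largest zero of the polynomial $(1-n^{-1}d/dz)^kz^n$. It follows that the smallest possible probability of success is
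\[
\frac1k+\frac1n+\frac{2+o(1)}{\sqrt{kn}}
\]
when $k$ and $n$ tend to infinity in any manner, and that randomly chosen measurements are optimal to this accuracy. We also find a necessary and sufficient condition for equality.

The question comes from the work of Designolle and Farkas \cite{DF}. Building on \cite{Far,TFR}, they introduced \emph{$k$-fold unbiased measurements} as candidates for the most incompatible $k$-tuples of measurements. They gave two definitions, one algebraic and one spectral. They proved the bound $\lambda_{k,n}/k$ and the equivalence of the two definitions in three cases: for projections of rank one, for $k\le3$ and for $n=2$. They expected the bound to hold in every rank and left this open. They also left open the equivalence of the definitions for $k\ge4$, $n\ge3$, and the value of the incompatibility robustness of a general $k$-fold unbiased tuple. All three questions are settled below. Their stronger conjecture, which would give the same lower bound for the robustness of \emph{every} tuple, is not settled; we obtain that lower bound under an additional hypothesis.

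For general $k$ and $n$, the best earlier estimate known to us is due to Designolle \cite{Des}. It bounds the robustness, and hence the probability of success, from below by
\begin{equation}\label{old}
\frac{k+n-2+\sqrt{(k-1)(n-1)+1}}{kn}.
\end{equation}
Here the coefficient of $1/\sqrt{kn}$ is asymptotically $1$ instead of $2$. For small $k$ and $n$, better values were computed by semidefinite programming in \cite{Des,DF}. The incompatibility of random measurements is studied in \cite{BLN}.

The proof in rank one is an instance of the method of interlacing polynomials \cite{MSS}. It depends on the fact that the average characteristic polynomial of the sums has only real zeros. In higher rank this fact is false (Example \ref{doubled}), so we average the trace of the resolvent instead. We remove one summand at a time, as in the usual derivation of the Marchenko--Pastur law \cite{MP}, but in place of a concentration estimate we use Jensen's inequality. Mourtada \cite{Mou} used convexity in this way, for summands of rank one, to bound the expected trace of an inverse sample covariance matrix. In our setting the resulting inequality is compared with an exact recursion for polynomials, by an induction over subsets like that of Heilmann and Lieb \cite{HL}.

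Section \ref{s2} contains the definitions and the statements. Section \ref{s3} collects the facts about polynomials and resolvents that will be used, and Sections \ref{s4} and \ref{s5} give the proofs.

\section{Main theorems}\label{s2}

Throughout, $k,n\ge2$ and $[k]=\{1,\dots,k\}$. All operators act on a complex Hilbert space of finite dimension $d\ge1$, and $\tau=d^{-1}\operatorname{tr}$ is the normalized trace. We write $X\ge Y$ if $X-Y$ is positive semidefinite and $X>Y$ if it is positive definite.

\begin{definition}
A \emph{projective measurement} with $n$ outcomes is a list of $n$ orthogonal projections whose sum is $I$. Let $\sP=(P_{a|x})$, $a\in[n]$, $x\in[k]$, be a $k$-tuple of such measurements. For a string $j\in[n]^k$, the \emph{selected sum} is $S(j)=\sum_xP_{j_x|x}$. We set
\[
\Lambda(\sP)=\max_{j\in[n]^k}\|S(j)\|.
\]
\end{definition}

A player who prepares the unit vector $v$ and answers $j_x$ to the question $x$ succeeds with probability $\langle v,S(j)v\rangle/k$. Thus the best probability of success is $\Lambda(\sP)/k$.

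When the string is understood, we write $P_x$ for $P_{j_x|x}$. For $T\subset[k]$, let $S_T=\sum_{x\in T}P_x$, and let $\sigma_T$ be the sum of the products $P_{x_1}\cdots P_{x_l}$ over all $l!$ orderings of $T$, where $l=|T|$. By convention, $\sigma_\varnothing=I$. Define
\[
\mu_l(z)=\Bigl(1-\frac1n\frac{d}{dz}\Bigr)^lz^n ,
\]
and let $\lambda_{l,n}$ be the largest zero of $\mu_l$. (All zeros are real, by Lemma \ref{zeros}.)

\begin{definition}[\cite{DF}]
The tuple $\sP$ is \emph{algebraically $k$-fold unbiased} if, for every string $j$ and every $x\in[k]$,
\begin{equation}\label{alg}
P_x\,\sigma_{[k]\setminus x}\,P_x=\frac{(k-1)!}{n^{k-1}}P_x .
\end{equation}
It is \emph{spectrally $k$-fold unbiased} if all $P_{a|x}$ have rank $d/n$ and, for every string $j$,
\[
\det(z-S(j))=\mu_k(z)^{d/n}.
\]
\end{definition}

For $k=2$, relation (\ref{alg}) reads $P_xP_yP_x=P_x/n$. In rank one this is the definition of mutually unbiased bases.

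\begin{theorem}\label{main}
Every $k$-tuple $\sP$ of projective measurements with $n$ outcomes satisfies
\begin{equation}\label{bound}
\Lambda(\sP)\ge\lambda_{k,n}.
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\Lambda(\sP)=\lambda_{k,n}$;
\item[\textup{(b)}] $\sP$ is algebraically $k$-fold unbiased;
\item[\textup{(c)}] $\sP$ is spectrally $k$-fold unbiased.
\end{enumerate}
\end{theorem}

In view of this theorem, we may simply speak of $k$-fold unbiased tuples. They do not exist for all $k$ and $n$, but (\ref{bound}) is nearly attained whenever both numbers are large.

\begin{corollary}\label{asymptotic}
Let $\omega(k,n)$ be the infimum of $\Lambda(\sP)/k$ over all dimensions and all $k$-tuples of projective measurements with $n$ outcomes. If $p=\min(k,n)$, then
\[
\frac1k+\frac1n+\frac{2}{\sqrt{kn}}\bigl(1-7p^{-2/3}\bigr)
\le\omega(k,n)\le\frac1k+\frac1n+\frac{2}{\sqrt{kn}}.
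\]
\end{corollary}

The second theorem concerns the approximate joint measurement of the tuple.

\begin{definition}[see \cite{DFK}]
The \emph{generalized incompatibility robustness} $\eta(\sP)$ is the largest number $\eta$ for which there are operators $N_j\ge0$, $j\in[n]^k$, such that
\begin{equation}\label{parent}
\sum_jN_j=I\qquad\text{and}\qquad\sum_{j:\,j_x=a}N_j\ge\eta P_{a|x}\quad\text{for all }a,x.
\end{equation}
\end{definition}

A smaller value of $\eta(\sP)$ means a more incompatible tuple. If we multiply the inequalities in (\ref{parent}) by $P_{a|x}$, take traces and add, then we obtain $k\eta\le\sum_j\tau(N_jS(j))\le\Lambda(\sP)$. This is the known estimate \cite{DFK}
\begin{equation}\label{etaupper}
\eta(\sP)\le\Lambda(\sP)/k .
\end{equation}

\begin{theorem}\label{robust}
Suppose that $\|S_T\|\le\lambda_{k,n}$ for every string and every $T\subset[k]$ with $|T|=k-1$. Then
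\[
\eta(\sP)\ge\lambda_{k,n}/k .
\]
In particular, every $k$-fold unbiased tuple $\sP$ has $\eta(\sP)=\lambda_{k,n}/k$, and $\eta(\mathsf Q)\ge\eta(\sP)$ for every projective tuple $\mathsf Q$ with $\max_{a,x}\|Q_{a|x}-P_{a|x}\|\le1/(kn)$.
\end{theorem}

\begin{rem}
Nothing is assumed about the ranks of the projections in (\ref{bound}). They may differ from each other and may be zero. The referee also cannot get below $\lambda_{k,n}/k$ by choosing the measurement nonuniformly; see Theorem \ref{weighted}. On the other hand, projectivity is essential, since the trivial measurement $(I/n,\dots,I/n)$ gives sums of norm $k/n$.
\end{rem}

\begin{rem}
The main conjecture of \cite{DF} would imply that the hypothesis of Theorem \ref{robust} can be dropped. We do not prove this. What Theorem \ref{robust} shows is that $k$-fold unbiased tuples are \emph{locally} the most incompatible, in a neighborhood whose size does not depend on the dimension. We also do not know whether such tuples exist when $k\ge4$ and $n\ge4$. Inequality (\ref{bound}) and Corollary \ref{asymptotic} do not depend on their existence.
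\end{rem}

\begin{example}[Two and three outcomes]
For $n=2$ we have $\lambda_{k,2}=(k+\sqrt k)/2$, and equality in (\ref{bound}) holds for the spectral projections of $k$ anticommuting self-adjoint unitaries. For $n=3$ and $k\ge3$, there is no algebraically $k$-fold unbiased tuple \cite{DF}. Theorem \ref{main} then shows that there is no spectrally $k$-fold unbiased tuple either, and that (\ref{bound}) is strict in every dimension.
\end{example}

\begin{example}[Monogamy games]
In a monogamy-of-entanglement game \cite{TFKW}, two separated players must both guess the referee's outcome. They can agree on a string $j$ in advance and send the referee a top eigenvector of $S(j)$. Hence every such game with $k$ projective measurements and $n$ outcomes has value at least $\lambda_{k,n}/k$. For $k=n$, this is $(4+o(1))/n$, whereas (\ref{old}) gives $(3+o(1))/n$.
\end{example}

\begin{example}[Doubled bases]\label{doubled}
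Take two orthonormal bases of $\mathbb C^2$ with squared overlaps $c$ and $1-c$, where $c\ne1/2$, and replace each projection $P$ by $P\oplus P$. The average characteristic polynomial of the four selected sums is
\[
\tfrac12\bigl((z-1)^2-c\bigr)^2+\tfrac12\bigl((z-1)^2-(1-c)\bigr)^2 .
\]
It has no real zeros, so the argument used in rank one does not apply even in rank two.
\end{example}

\section{Preliminary results}\label{s3}

It costs nothing to allow weights $\theta_1,\dots,\theta_k>0$. For $T\subset[k]$, define
\[
\mu_T(z)=\prod_{x\in T}\Bigl(1-\frac{\theta_x}n\frac d{dz}\Bigr)z^n,\qquad
\nu_T=\frac{\mu_T'}{n},\qquad m_T=\frac{\nu_T}{\mu_T}.
\]
Thus $m_T$ is the Cauchy transform of the uniform distribution on the zeros of $\mu_T$. If all weights are equal to $1$, then these functions depend only on $l=|T|$, and we denote them by $\mu_l$, $\nu_l$ and $m_l$.

\begin{lemma}\label{zeros}
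The polynomial $\mu_T$ has only real zeros, and this remains true for arbitrary real weights. For positive weights, its largest zero $\lambda_T$ satisfies $\lambda_T\ge\lambda_{T\setminus x}+\theta_x/n$ for every $x\in T$. If $z>\lambda_{T\setminus x}$, then $z>\lambda_T$ if and only if $\theta_xm_{T\setminus x}(z)<1$.
\end{lemma}

\begin{proof}
Let $h$ be a polynomial of degree $n$ with real zeros $r_1\le\dots\le r_n$. The function $h'/h=\sum_i(z-r_i)^{-1}$ is not real when $z$ is not real. Hence $h-ch'$ has only real zeros for every real $c$, and the first claim follows by induction.

On $(r_n,\infty)$, the function $h'/h$ decreases strictly from $+\infty$ to $0$. If $c>0$, then $ch'/h=1$ at exactly one point $z_0$ of this interval, and $z_0$ is the largest zero of $h-ch'$. Also, $1/c\ge1/(z_0-r_n)$, so that $z_0\ge r_n+c$. It remains to take $h=\mu_{T\setminus x}$ and $c=\theta_x/n$.
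\end{proof}

We will repeatedly use the function
\[
f(t)=\frac t{1-t},\qquad0\le t<1,
\]
which is strictly increasing and strictly convex.

\begin{lemma}\label{identities}
The following identities hold:
\begin{align}
\mu_T&=\mu_{T\setminus x}-\theta_x\nu_{T\setminus x}\qquad(x\in T),\label{id1}\\
z\nu_T&=\mu_T+\frac1n\sum_{x\in T}\theta_x\nu_{T\setminus x},\label{id2}\\
zm_T&=1+\frac1n\sum_{x\in T}f(\theta_xm_{T\setminus x})\qquad(z>\lambda_T).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Identity (\ref{id1}) restates the definition, and it shows that $\partial\mu_T/\partial\theta_x=-\nu_{T\setminus x}$. The polynomial $\mu_T$ is homogeneous of degree $n$ in $(z,\theta)$, so Euler's relation gives $nz\nu_T-\sum_x\theta_x\nu_{T\setminus x}=n\mu_T$. This is (\ref{id2}). Dividing it by $\mu_T$ and using (\ref{id1}) in each denominator, we obtain (\ref{id3}).
\end{proof}

The next estimate is of a standard kind. We include it in order to have an explicit constant.

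\begin{lemma}\label{laguerre}
If $p=\min(k,n)$, then $n\lambda_{k,n}\ge k+n+2\sqrt{kn}\,(1-7p^{-2/3})$.
\end{lemma}

\begin{proof}
Let $q=\max(k,n)$ and $\alpha=q-p$. The expansion
\[
\mu_k(z)=\sum_{i=0}^p(-1)^i\,i!\binom ki\binom ni n^{-i}z^{n-i}
\]
shows that $\mu_k(z)$ is proportional to $z^{n-p}L_p^{(\alpha)}(nz)$, where $L_p^{(\alpha)}$ is the Laguerre polynomial. By the three-term recurrence (\cite{Sze}, Section 5.1), $n\lambda_{k,n}$ is the largest eigenvalue of the symmetric tridiagonal matrix with diagonal entries $2i+\alpha+1$, $0\le i<p$, and off-diagonal entries $\sqrt{i(i+\alpha)}$, $1\le i<p$.

Consider its last principal block of size $r=\lfloor p^{1/3}\rfloor$. In this block the diagonal entries are at least $p+q-2r$, and the entries next to the diagonal are at least $\sqrt{(p-r)(q-r)}\ge\sqrt{pq}\,(1-r/p)$. Comparison with a tridiagonal matrix with constant entries gives
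\begin{align*}
n\lambda_{k,n}&\ge p+q-2r+2\sqrt{pq}\Bigl(1-\frac rp\Bigr)\cos\frac\pi{r+1}\\
&\ge p+q+2\sqrt{pq}\Bigl(1-\frac{2r}p-\frac{\pi^2}{2(r+1)^2}\Bigr).
\end{align*}
The claim follows because $r\le p^{1/3}<r+1$ and $2+\pi^2/2<7$.
\end{proof}

The following lemma describes the effect of a single measurement on a resolvent. It is the place where convexity removes all dependence on the ranks.

\begin{lemma}\label{one}
Let $(Q_1,\dots,Q_n)$ be a projective measurement and let $\cC(X)=\sum_aQ_aXQ_a$. Suppose that $\theta>0$ and that $M>\theta Q_a$ for every $a$. Put $G=M^{-1}$. Then $\theta\tau(G)<1$ and
\begin{equation}\label{jensen}
\sum_{a=1}^n\theta\,\tau\bigl(Q_a(M-\theta Q_a)^{-1}\bigr)\ge f\bigl(\theta\tau(G)\bigr).
\end{equation}
Equality holds if and only if $\cC(G)=\tau(G)I$.
\end{lemma}

\begin{proof}
We have $\|\theta Q_aGQ_a\|=\|\theta G^{1/2}Q_aG^{1/2}\|<1$. Hence the series $(M-\theta Q_a)^{-1}=\sum_{i\ge0}G(\theta Q_aG)^i$ converges, and
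\[
\theta Q_a(M-\theta Q_a)^{-1}Q_a=\sum_{i\ge1}(\theta Q_aGQ_a)^i .
\]
The operators $Q_aGQ_a$ act on mutually orthogonal subspaces. Therefore, $0<\theta\cC(G)<I$, and the left side of (\ref{jensen}) equals $\tau(f(\theta\cC(G)))$. Since $\sum_aQ_a=I$, we have $\tau(\cC(G))=\tau(G)$. Now apply Jensen's inequality to the eigenvalues of $\theta\cC(G)$. By strict convexity, equality means that all these eigenvalues coincide.
\end{proof}

Finally, we quote three known results. The first is needed only for unequal weights, and the other two only for the upper bound in Corollary \ref{asymptotic}.

\begin{proposition}[G{\aa}rding \cite{Gar}]\label{garding}
Let $h(z,\theta)$ be a real homogeneous polynomial with $h(1,0)\neq0$. If $h(\cdot,\theta)$ has only real zeros for every $\theta\in\mathbb R^k$, then its largest zero is a convex function of $\theta$.
\end{proposition}

\begin{proposition}[Voiculescu \cite{Voi}]\label{voiculescu}
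Let $X_1,\dots,X_k$ be free self-adjoint elements of a $C^*$-algebra with a faithful tracial state $\varphi$, and let $\varphi(X_x)=0$. Then
\[
\Bigl\|\sum_xX_x\Bigr\|\le\max_x\|X_x\|+2\Bigl(\sum_x\varphi(X_x^2)\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proposition}[Collins and Male \cite{CM}]\label{strong}
Let $U_1,\dots,U_k$ be independent Haar unitary matrices of size $nr$ and let $E_1,\dots,E_k$ be deterministic projections of rank $r$. As $r\to\infty$, the norm of $\sum_xU_xE_xU_x^*$ converges in probability to the norm of the sum of $k$ free projections of trace $1/n$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{s4}

The argument has two parts.
\begin{enumerate}
\item[(1)] We choose the string $j$ at random and look at the expected Cauchy transform of the selected sum at a point $z$ to the right of all the spectra. This transform satisfies recursion (\ref{id3}) with ``$\ge$'' in place of ``$=$''. By Lemma \ref{zeros}, the recursion can be continued for $k$ steps only if $z>\lambda_{k,n}$. (For orientation, take unit weights and ignore the difference between $m_l$ and $m_{l-1}$. Then (\ref{id3}) becomes $z=K(m)$, where $K(m)=1/m+(l/n)/(1-m)$ is the $K$-function of the free Poisson law. Its minimum on $(0,1)$ is $(1+\sqrt{l/n})^2$, which explains the form of Corollary \ref{asymptotic}.)
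\item[(2)] If $\Lambda(\sP)=\lambda_{k,n}$, then every application of Jensen's inequality is an equality. This identifies the resolvents of all proper partial sums as explicit polynomials in the projections, and relation (\ref{alg}) can be read off from their leading terms.
\end{enumerate}

From now on, $j$ is uniformly distributed on $[n]^k$ and $\E$ is the expectation over $j$. The projections $P_1,\dots,P_k$ are then independent, and $\E P_x=I/n$. Until the end of the proof of Theorem \ref{weighted} we keep the weights, and write
\[
S_T=\sum_{x\in T}\theta_xP_x,\qquad G_T=(z-S_T)^{-1},\qquad g_T=\E\,\tau(G_T).
\]
Let $\cC_x(X)=\sum_aP_{a|x}XP_{a|x}$.

\begin{lemma}\label{comparison}
Suppose that $\|S_T\|<z$ for every string. Then $z>\lambda_T$ and $g_T\ge m_T(z)$. If $g_T=m_T(z)$, then for every $x\in T$ and every string,
\[
g_{T\setminus x}=m_{T\setminus x}(z)\qquad\text{and}\qquad\cC_x(G_{T\setminus x})=m_{T\setminus x}(z)I .
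\]
\end{lemma}

In words, to the right of the spectra the expected Cauchy transform is at least as large as the Cauchy transform of the zeros of $\mu_T$.

\begin{proof}
We use induction on $|T|$. For $T=\varnothing$, we have $\lambda_T=0$ and $g_T=m_T=1/z$.

Let $x\in T$. Since $0\le S_{T\setminus x}\le S_T$, the induction hypothesis applies to $T\setminus x$. Fix all entries of the string except $j_x$, and apply Lemma \ref{one} to the measurement $x$ with $M=z-S_{T\setminus x}$. This is permitted because $M$ does not depend on $j_x$. We find that $\theta_x\tau(G_{T\setminus x})<1$ for every string. Hence
\[
\theta_xm_{T\setminus x}\le\theta_xg_{T\setminus x}<1,
\]
and $z>\lambda_T$ by Lemma \ref{zeros}. Next, (\ref{jensen}), the convexity of $f$ and the monotonicity of $f$ give, in this order,
\begin{equation}\label{chain}
n\,\E\,\theta_x\tau(P_xG_T)\ge\E f\bigl(\theta_x\tau(G_{T\setminus x})\bigr)\ge f(\theta_xg_{T\setminus x})\ge f(\theta_xm_{T\setminus x}).
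\end{equation}
Since $zG_T=I+S_TG_T$, it follows from (\ref{chain}) and (\ref{id3}) that
\[
zg_T=1+\sum_{x\in T}\E\,\theta_x\tau(P_xG_T)\ge1+\frac1n\sum_{x\in T}f(\theta_xm_{T\setminus x})=zm_T .
\]

If $g_T=m_T$, then all three inequalities in (\ref{chain}) are equalities, for every $x\in T$. The first says that $\cC_x(G_{T\setminus x})=\tau(G_{T\setminus x})I$ for every string. The second says that $\tau(G_{T\setminus x})=g_{T\setminus x}$ for every string. The third says that $g_{T\setminus x}=m_{T\setminus x}$.
\end{proof}

This already gives a weighted form of (\ref{bound}).

\begin{theorem}\label{weighted}
For all positive weights,
\[
\max_j\Bigl\|\sum_{x=1}^k\theta_xP_{j_x|x}\Bigr\|\ge\lambda_{[k]}\ge\frac{\theta_1+\dots+\theta_k}{k}\,\lambda_{k,n}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{comparison}, every $z$ that exceeds the left side also exceeds $\lambda_{[k]}$. This proves the first inequality. By Lemma \ref{zeros} and Proposition \ref{garding}, $\lambda_{[k]}$ is a convex function of the weights. It is also symmetric, so it does not increase when every weight is replaced by the mean $\bar\theta$. By homogeneity, its value at that point is $\bar\theta\lambda_{k,n}$.
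\end{proof}

In the rest of the paper all weights are equal to $1$. Inequality (\ref{bound}) has been proved, and we turn to the case of equality. For $z>0$ and $|T|=l$, define
\begin{equation}\label{defA}
A_T=\sum_{U\subset T}z^{-|U|-1}\mu_{l-|U|}(z)\,\sigma_U .
\end{equation}
This operator is self-adjoint and depends only on the entries $j_x$ with $x\in T$. For nonempty $U$, we have $\sigma_U=\sum_{x\in U}\sigma_{U\setminus x}P_x$. Consequently,
\begin{equation}\label{recA}
zA_T=\mu_lI+\sum_{x\in T}A_{T\setminus x}P_x .
\end{equation}

\begin{lemma}\label{means}
We have $\E A_T=\nu_lI$. If $x\in T$, then
\[
\E[A_T\mid j_x]=\nu_{l-1}P_x+b_l(I-P_x),
\]
where the number $b_l$ is nonnegative for $z\ge\lambda_{l,n}$.
\end{lemma}

\begin{proof}
We have $A_\varnothing=z^{n-1}I=\nu_0I$. By induction, (\ref{recA}) and (\ref{id2}),
\[
z\,\E A_T=\Bigl(\mu_l+\frac ln\nu_{l-1}\Bigr)I=z\nu_lI .
\]
The conditional expectation $\E[\sigma_U\mid j_x]$ equals $|U|!\,n^{-|U|}I$ if $x\notin U$, and equals $|U|!\,n^{1-|U|}P_x$ if $x\in U$. Hence $\E[A_T\mid j_x]=a_lP_x+b_l(I-P_x)$, with coefficients that depend only on $l$, $n$ and $z$. If $z\ge\lambda_{l,n}$, then all coefficients in (\ref{defA}) are nonnegative, and so is $b_l$.

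To find $a_l$, take the conditional expectation of (\ref{recA}) at a value of $j_x$ for which $P_x\ne0$, and multiply by $P_x$. This gives
\[
za_l=\mu_l+\nu_{l-1}+\frac{l-1}na_{l-1}=\mu_{l-1}+\frac{l-1}na_{l-1},
\]
where the last term is absent for $l=1$. Comparison with (\ref{id2}) shows, by induction, that $a_l=\nu_{l-1}$.
\end{proof}

The next lemma tells us when $A_T$ is a multiple of the resolvent.

\begin{lemma}\label{resolvent}
Let $|T|=l\ge1$ and $\|S_T\|<z$. Suppose that for every $x\in T$,
\[
A_{T\setminus x}=\mu_{l-1}G_{T\setminus x}\qquad\text{and}\qquad P_xA_{T\setminus x}P_x=\nu_{l-1}P_x .
\]
Then $A_T=\mu_lG_T$.
\end{lemma}

\begin{proof}
Multiply the resolvent identity $G_T=G_{T\setminus x}+G_TP_xG_{T\setminus x}$ on the right by $\mu_{l-1}P_x$. We obtain
\[
\mu_{l-1}G_TP_x=A_{T\setminus x}P_x+\nu_{l-1}G_TP_x .
\]
By (\ref{id1}), this means that $\mu_lG_TP_x=A_{T\setminus x}P_x$. Summing over $x$ and using (\ref{recA}), we get $z\mu_lG_T=\mu_l(I+G_TS_T)=zA_T$.
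\end{proof}

Note that $A_\varnothing=\mu_0G_\varnothing$, so Lemma \ref{resolvent} can be applied inductively.

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Put $z=\lambda_{k,n}$, so that $z-S_{[k]}\ge0$ for every string. Let $x\in[k]$ and $T=[k]\setminus x$. Then $z-S_T\ge P_{a|x}$ for every $a$. Averaging over $a$ gives $z-S_T\ge I/n$, so that $\|S_T\|<z$. The inequality $z-S_T\ge P_{a|x}$ now implies that $\|P_{a|x}G_TP_{a|x}\|\le1$. Hence $\cC_x(G_T)\le I$ and $g_T\le1$.

On the other hand, $\mu_k(z)=0$, so $m_{k-1}(z)=1$ by (\ref{id1}). Lemma \ref{comparison} therefore gives $g_T\ge1$. We conclude that $g_T=m_{k-1}$ and that $\cC_x(G_T)=I=m_{k-1}I$ for every string. Applying the last part of Lemma \ref{comparison} repeatedly, we descend to smaller sets and find that
\[
P_xG_TP_x=m_{|T|}P_x\qquad\text{whenever }x\notin T .
\]
By induction on $|T|$, Lemma \ref{resolvent} now shows that $A_T=\mu_{|T|}G_T$ and $P_xA_TP_x=\nu_{|T|}P_x$ whenever $x\notin T$. In view of Lemma \ref{means}, the last identity can be written as
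\[
\sum_{U\subset T}z^{-|U|-1}\mu_{|T|-|U|}(z)\,P_x(\sigma_U-\E\sigma_U)P_x=0 .
\]
The coefficient of the term with $U=T$ is $z^{n-|T|-1}\ne0$. Another induction on $|T|$ gives $P_x(\sigma_T-\E\sigma_T)P_x=0$, that is,
\begin{equation}\label{hered}
P_x\sigma_TP_x=\frac{|T|!}{n^{|T|}}P_x\qquad\text{whenever }x\notin T .
\end{equation}
For $T=[k]\setminus x$, this is (\ref{alg}).
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
If $y\in T$, then the average of $\sigma_T$ over $j_y$ is $(|T|/n)\sigma_{T\setminus y}$. Hence (\ref{alg}) implies all the relations (\ref{hered}), as was observed in \cite{DF}. In particular, $\tau(P_xP_y)=\tau(P_x)/n$ for $x\ne y$. Summing over $j_x$, we get $\tau(P_y)=1/n$, so every projection has rank $d/n$.

Let $z>k$. By (\ref{hered}) and Lemma \ref{means}, $P_xA_TP_x=P_x(\E A_T)P_x=\nu_{|T|}P_x$ whenever $x\notin T$. Induction with Lemma \ref{resolvent} gives $A_T=\mu_{|T|}G_T$ for all $T$, including $T=[k]$. Taking the trace in (\ref{recA}), we obtain
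\[
z\mu_k\,\tau(G_{[k]})=\mu_k+\frac kn\nu_{k-1}=z\nu_k .
\]
Thus $\operatorname{tr}(z-S(j))^{-1}=(d/n)\mu_k'(z)/\mu_k(z)$ for all $z>k$. The monic polynomials $\det(z-S(j))$ and $\mu_k(z)^{d/n}$ have the same logarithmic derivative, so they coincide.
\end{proof}

It is clear that (c) implies (a), and the proof of Theorem \ref{main} is complete.

\begin{proof}[Proof of Corollary \ref{asymptotic}]
The lower bound follows from (\ref{bound}) and Lemma \ref{laguerre}. For the upper bound, fix a measurement on $\mathbb C^{nr}$ with $n$ projections of rank $r$, and conjugate it by $k$ independent Haar unitary matrices. There are only $n^k$ strings. Hence, by Proposition \ref{strong}, as $r\to\infty$ the number $\Lambda(\sP)$ converges in probability to $\|e_1+\dots+e_k\|$, where the $e_x$ are free projections of trace $1/n$. Proposition \ref{voiculescu}, applied to $e_x-1/n$, shows that this norm is at most $k/n+1+2\sqrt{k/n}$. It remains to divide by $k$.
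\end{proof}

\section{Proof of Theorem \ref{robust}}\label{s5}

Following \cite{DSFB,DFK,Des}, we look for the operators $N_j$ among those positive polynomials in the projections whose averages can be computed without further information about the measurements. We build such a polynomial recursively from the operators $A_T$. For $k=2$ it reduces to the one found in \cite{DFK,TFR}.

In this section $z=\lambda_{k,n}$. Thus $\mu_k=0$, while $\mu_l$ and $\nu_l$ are positive for $l<k$. By hypothesis, $\|S_T\|\le z$ for every proper subset $T$ of $[k]$.

We need a second family of operators, which are not self-adjoint in general. Put $B_\varnothing=A_\varnothing$ and
\begin{equation}\label{recB}
zB_T=zA_T+\sum_{x\in T}(B_{T\setminus x}-A_T)P_x .
\end{equation}
By Lemma \ref{means}, $\E A_TP_x=\nu_{l-1}I/n$ for $x\in T$, where $l=|T|$. It follows by induction that the sum in (\ref{recB}) has mean zero and that
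\begin{equation}\label{meanB}
\E B_T=\nu_lI .
\end{equation}

\begin{lemma}\label{square}
If $|T|=l\ge1$ and $\|S_T\|\le z$, then
\[
2\mu_lA_T+\sum_{x\in T}\bigl(A_{T\setminus x}P_xA_{T\setminus x}+B_{T\setminus x}P_xB_{T\setminus x}^*\bigr)\ge z\bigl(A_T^2+B_TB_T^*\bigr).
\]
\end{lemma}

\begin{proof}
Write $A$, $B$, $S$ for $A_T$, $B_T$, $S_T$, and write $A_x$, $B_x$ for $A_{T\setminus x}$, $B_{T\setminus x}$. Expand the inequality $\sum_x(A_x-A)P_x(A_x-A)\ge0$, and use (\ref{recA}) and its adjoint. The result is
\begin{equation}\label{first}
\sum_xA_xP_xA_x\ge2zA^2-2\mu_lA-ASA .
\end{equation}

Next, put $C_x=(B_x-A)P_x$. By (\ref{recB}), $\sum_xC_xP_x=z(B-A)$. The map $(v_x)_{x\in T}\mapsto\sum_xP_xv_x$ has norm $\|S\|^{1/2}$. Therefore, for every vector $v$,
\[
z^2\|(B-A)^*v\|^2=\Bigl\|\sum_xP_xC_x^*v\Bigr\|^2\le z\sum_x\|C_x^*v\|^2 .
\]
This means that $\sum_xC_xC_x^*\ge z(B-A)(B-A)^*$. Since $B_xP_x=C_x+AP_x$, we obtain
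\begin{align}
\sum_xB_xP_xB_x^*&=\sum_xC_xC_x^*+z(B-A)A+zA(B-A)^*+ASA\nonumber\\
&\ge z(BB^*-A^2)+ASA .\label{second}
\end{align}
When (\ref{first}) and (\ref{second}) are added, the terms $ASA$ cancel and the claim follows.
\end{proof}

Now define self-adjoint operators $\Gamma_T$ and $R_T=\Gamma_T-A_T^2-B_TB_T^*$ by $\Gamma_\varnothing=2z^{2n-2}I$ and
\begin{equation}\label{recG}
z\Gamma_T=2\mu_lA_T+\sum_{x\in T}\Bigl(A_{T\setminus x}P_xA_{T\setminus x}+B_{T\setminus x}P_xB_{T\setminus x}^*+\frac1nR_{T\setminus x}\Bigr).
\end{equation}
We have $R_\varnothing=0$. Lemma \ref{square} and induction show that $R_T\ge0$ for every proper subset $T$ of $[k]$. Since $\mu_k=0$, formula (\ref{recG}) then shows that $\Gamma_{[k]}\ge0$.

Define positive numbers $\gamma_0,\dots,\gamma_k$ by $\gamma_0=2z^{2n-2}$ and
\begin{equation}\label{recgamma}
z\gamma_l=2\mu_l\nu_l+\frac ln\gamma_{l-1}.
\end{equation}
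This formula also holds for $l=0$ if the last term is omitted.

\begin{lemma}\label{marginals}
If $|T|=l$, then $\E\Gamma_T=\gamma_lI$, and $\E[\Gamma_T\mid j_y]\ge\gamma_{l-1}P_y$ for every $y\in T$.
\end{lemma}

\begin{proof}
We use induction on $l$. In the summand of (\ref{recG}) with index $x$, only $P_x$ depends on $j_x$. The average of this summand over $j_x$ is therefore exactly $\Gamma_{T\setminus x}/n$. Together with Lemma \ref{means} and (\ref{recgamma}), this proves the first claim.

Now condition on $j_y$. By Lemma \ref{means}, the term $2\mu_lA_T$ contributes at least $2\mu_l\nu_{l-1}P_y$. Each of the $l-1$ summands with $x\ne y$ contributes $\E[\Gamma_{T\setminus x}\mid j_y]/n\ge\gamma_{l-2}P_y/n$. For the summand with $x=y$, note that if $X$ is a random operator and $P$ is a fixed projection, then
\[
\E XPX^*-(\E X)P(\E X)^*=\E(X-\E X)P(X-\E X)^*\ge0 .
\]
The operators $A_{T\setminus y}$ and $B_{T\setminus y}$ are independent of $j_y$, and both have mean $\nu_{l-1}I$ by Lemma \ref{means} and (\ref{meanB}). Since $R_{T\setminus y}\ge0$, this summand contributes at least $2\nu_{l-1}^2P_y$. Adding the contributions and using $\mu_l+\nu_{l-1}=\mu_{l-1}$, we find that
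\[
z\,\E[\Gamma_T\mid j_y]\ge\Bigl(2\mu_{l-1}\nu_{l-1}+\frac{l-1}n\gamma_{l-2}\Bigr)P_y=z\gamma_{l-1}P_y .\qedhere
\]
\end{proof}

Let $N_j$ be the value of $\Gamma_{[k]}/(n^k\gamma_k)$ at the string $j$. These operators are positive semidefinite, and by Lemma \ref{marginals},
\[
\sum_jN_j=I,\qquad\sum_{j:\,j_x=a}N_j\ge\frac{\gamma_{k-1}}{n\gamma_k}P_{a|x}.
\]
Since $\mu_k=0$, formula (\ref{recgamma}) gives $\gamma_{k-1}/(n\gamma_k)=z/k$. Hence $\eta(\sP)\ge\lambda_{k,n}/k$, which is the first assertion of Theorem \ref{robust}.

Finally, let $\sP$ be $k$-fold unbiased. Every selected sum of $k-1$ of its measurements has norm $\lambda_{k-1,n}$. For $k\ge3$ this follows from (\ref{hered}) and Theorem \ref{main}, and for $k=2$ it holds because $\lambda_{1,n}=1$. If $\mathsf Q$ is a projective tuple within distance $1/(kn)$ of $\sP$, then the corresponding sums for $\mathsf Q$ have norm at most $\lambda_{k-1,n}+1/n$. By Lemma \ref{zeros}, this does not exceed $\lambda_{k,n}$. Therefore, $\eta(\mathsf Q)\ge\lambda_{k,n}/k$. For $\mathsf Q=\sP$, the opposite inequality follows from (\ref{etaupper}) and Theorem \ref{main}. This proves the remaining assertions of Theorem \ref{robust}.

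\begin{thebibliography}{99}

\bibitem{BLN} Bluhm, A., Lancien, C. and Nechita, I. (2025). Random measurements are almost maximally incompatible. arXiv:2507.20600.

\bibitem{CBTW} Coles, P. J., Berta, M., Tomamichel, M. and Wehner, S. (2017). Entropic uncertainty relations and their applications. \textit{Rev. Modern Phys.} \textbf{89} 015002.

\bibitem{CM} Collins, B. and Male, C. (2014). The strong asymptotic freeness of Haar and deterministic matrices. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} 147--163.

\bibitem{Des} Designolle, S. (2026). Most incompatible measurements and sum-of-squares optimisation. \textit{New J. Phys.} \textbf{28} 064509. arXiv:2509.10381.

\bibitem{DF} Designolle, S. and Farkas, M. (2026). $k$-fold unbiased measurements and maximal incompatibility. arXiv:2609.20728.

\bibitem{DFK} Designolle, S., Farkas, M. and Kaniewski, J. (2019). Incompatibility robustness of quantum measurements: a unified framework. \textit{New J. Phys.} \textbf{21} 113053.

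\bibitem{DSFB} Designolle, S., Skrzypczyk, P., Fr\"owis, F. and Brunner, N. (2019). Quantifying measurement incompatibility of mutually unbiased bases. \textit{Phys. Rev. Lett.} \textbf{122} 050402.

\bibitem{Far} Farkas, M. (2017). $n$-fold unbiased bases: an extension of the MUB condition. arXiv:1706.04446.

\bibitem{Gar} G{\aa}rding, L. (1959). An inequality for hyperbolic polynomials. \textit{J. Math. Mech.} \textbf{8} 957--965.

\bibitem{HL} Heilmann, O. J. and Lieb, E. H. (1972). Theory of monomer-dimer systems. \textit{Comm. Math. Phys.} \textbf{25} 190--232.

\bibitem{MP} Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. \textit{Math. USSR-Sb.} \textbf{1} 457--483.

\bibitem{MSS} Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \textit{Ann. of Math.} \textbf{182} 327--350.

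\bibitem{Mou} Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \textit{Ann. Statist.} \textbf{50} 2157--2178.

\bibitem{Sze} Szeg\H{o}, G. (1975). \textit{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence, RI.

\bibitem{TFR} Tavakoli, A., Farkas, M., Rosset, D., Bancal, J.-D. and Kaniewski, J. (2021). Mutually unbiased bases and symmetric informationally complete measurements in Bell experiments. \textit{Sci. Adv.} \textbf{7} eabc3847.

\bibitem{TFKW} Tomamichel, M., Fehr, S., Kaniewski, J. and Wehner, S. (2013). A monogamy-of-entanglement game with applications to device-independent quantum cryptography. \textit{New J. Phys.} \textbf{15} 103002.

\bibitem{Voi} Voiculescu, D. (1986). Addition of certain non-commuting random variables. \textit{J. Funct. Anal.} \textbf{66} 323--346.

\bibitem{WW} Wehner, S. and Winter, A. (2010). Entropic uncertainty relations---a survey. \textit{New J. Phys.} \textbf{12} 025009.

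\end{thebibliography}

\end{document}
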